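\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\Wext{\widetilde{W}}
\def\Hext{\widetilde{H}}
\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\CC{\mathbb{C}}
\def\KK{\mathbb{K}}
\def\sR{\mathsf{R}}
\def\sA{\mathsf{A}}
\def\sB{\mathsf{B}}
\def\sD{\mathsf{D}}
\def\sN{\mathsf{N}}
\def\sq{\mathsf{q}}
\def\st{\mathsf{t}}
\def\sg{\mathsf{g}}
\def\sw{\mathsf{w}}
\def\su{\mathsf{u}}
\def\sm{\mathsf{m}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cV{\mathcal{V}}
\def\cX{\mathcal{X}}
\def\fc{\mathfrak{c}}
\def\fn{\mathfrak{n}}
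\def\fs{\mathfrak{s}}
\def\fz{\mathfrak{z}}
\def\ba{\mathbf{a}}
\def\bI{\mathbf{I}}
\def\la{\lambda}
\def\ga{\gamma}
\def\Ga{\Gamma}
\def\De{\Delta}
\DeclareMathOperator{\tr}{tr}

\title{A relative Satake theorem for the two-sided cells\\ of an arbitrary affine Weyl group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the relative Satake formula of Chapelier-Laget, Guilhot, Little and Parkinson from the intersection of one left cell and one right cell in affine type~$\sA$ to entire two-sided cells in all affine types, with equal parameters. On a module induced from a Levi subalgebra, the Kazhdan-Lusztig elements of the associated cell act by the branching matrices of a reductive centraliser, multiplied on each side by a fixed matrix. In type~$\sA$ we make the formula explicit and prove the sign conjecture of those authors.
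\end{abstract}

\tableofcontents

\section*{Introduction}

Let $\Wext$ be an extended affine Weyl group with finite Weyl group $W$, and let $(C_w)$ be the Kazhdan-Lusztig basis of its Hecke algebra $\Hext$. Lusztig~\cite{Lus83} proved that if $w$ is longest in $WwW$, then $C_w$ is a Weyl character times $C_{\sw_0}$. These elements lie in the lowest two-sided cell, and one would like a formula of this kind in the other cells.

Chapelier-Laget, Guilhot, Little and Parkinson found one in type $\tilde{\sA}_n$. They attach to the two-sided cell $\De_\la$ a matrix representation $\pi_\la$ induced from a Levi subalgebra. If $\Ga_\la$ is the right cell of the longest element $\sw_{\la'}$ of the Young subgroup $W_{\la'}$, their main theorem \cite[Theorem~7.4]{CGLP} lists the elements $\sm_\ga$ of $\Ga_\la\cap\Ga_\la^{-1}$ and shows that
\begin{equation}\label{eq:source}
\pi_\la(C_{\sm_\ga})=\fs_\ga(\zeta_\la)\,\pi_\la(C_{\sw_{\la'}}),\tag{$*$}
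\end{equation}
where $\fs_\ga$ is a Schur function. For the rest of $\De_\la$ they describe only the leading terms in $\sq$ of the matrices, up to unspecified weights and signs, and subject to a conjecture on distinguished involutions \cite[Conjecture~7.7 and Theorem~7.8]{CGLP}. A second conjecture says that the signs are positive \cite[Conjecture~7.10]{CGLP}.

Parkinson~\cite{Par} has since proved the first conjecture, and has treated the second lowest cell in type $\tilde{\sB}_n$. Leading matrices for the lowest cell were computed earlier in~\cite{GP}. In another direction, Bezrukavnikov and Ostrik~\cite{Bez,BO} identified the summand $\cJ_\De$ of Lusztig's asymptotic algebra, in any type, with a convolution ring $K_F(Y\times Y)$. Here $\De$ corresponds to a homomorphism $\varphi$ from $\mathsf{SL}_2$ to the complex group $G$ underlying $\Wext$, the group $F$ is the centraliser of $\varphi$, and $Y$ is a finite centrally extended $F$-set. Thus each $w\in\De$ labels an irreducible equivariant bundle $\cV_w$ on $Y\times Y$. Xie~\cite{Xie} has determined $Y$ in all cases, and points out that finding $\cV_w$ from a reduced word for $w$ is a separate problem.

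We extend (\ref{eq:source}) to all types and to all elements of the cell. Let $L$ be a Levi subgroup containing the image of $\varphi$, put $F_L=F\cap L$, and let $\pi$ be the representation of $\Hext$ induced from the canonical right cell module of $L$ attached to $\varphi$. Write $a=\ba(\De)$, and let $\fc(w)$ be the coefficient of $\sq^a$ in $\pi(C_w)$. Our results are the following.
\begin{itemize}
\item All entries of all the matrices $\pi(C_w)$ have nonnegative coefficients and degree at most $a$ (Theorems~\ref{thm:positive} and~\ref{thm:bounded}).
\item If $\Ga$ is the canonical right cell of $\De$ and $d_0$ is its distinguished involution, then $\pi(C_w)=[\cV_w|_{F_L}]\,\pi(C_{d_0})$ for $w\in\Ga\cap\Ga^{-1}$ (Theorem~\ref{thm:satake}).
\item The standard basis of $\pi$ is indexed by the irreducible $F_L$-equivariant bundles on $Y$. For every $w\in\De$ the matrix $\fc(w)$ is that of convolution with $\cV_w$, and $\pi(C_w)$ is obtained by multiplying $\fc(w)$ on each side by a matrix independent of $w$ (Theorem~\ref{thm:main}).
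\item Suppose that $\varphi$ is principal in $L$. Then $\pi$ is one of the alcove path representations $\pi_J$ of~\cite{GLP}, and there is a single polynomial matrix $\Theta_J$ such that
$$
\pi_J(C_w)=\sq^{a}\,\Theta_J^*\,\big(\mathrm{ch}\,(\cV_w)_{u,v}\big)_{u,v\in Y}\,\Theta_J\qquad\text{for all $w\in\De$},
$$
where $\mathrm{ch}$ is the character of the centre of $L$ on a fibre (Theorem~\ref{thm:principal}). These characters can therefore be computed from a reduced word for $w$ (Corollary~\ref{cor:paths}).
\item In type $\tilde{\sA}_n$ we give a closed formula for the weights in \cite[Theorem~7.8]{CGLP} and prove \cite[Conjecture~7.10]{CGLP} (Theorem~\ref{thm:typeA}).
\end{itemize}

The theorem of Bezrukavnikov and Ostrik is an input to our proofs. In place of the Plancherel formula we use the centre of $\Hext$, which identifies both the cell and the restriction map from $F$ to $F_L$. The main difficulty is that, when $F$ is disconnected, the induced module need not be generated by its part belonging to $\Ga\cap\Ga^{-1}$. We overcome this by approximating each basis vector weakly in a Hilbert space and using integrality.

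Several ideas come from earlier work. We study induced modules by translating far along a face of the dominant chamber, in the spirit of Lusztig's periodic modules~\cite{Lus97}. Bezrukavnikov and Losev~\cite{BL} use semi-periodic modules of this kind in their study of canonical bases and modular representations. Positivity is obtained from Braden's theorem~\cite{Bra} by the method of Grojnowski and Haiman~\cite{GH}; see also Williamson~\cite{Wil}. The action of $\cJ$ on induced modules was studied by Braverman and Kazhdan~\cite{BK}.

Section~\ref{sec:background} fixes notation and states the results that we quote. Section~\ref{sec:levi} proves positivity, and Section~\ref{sec:bounded} constructs the leading matrices. We treat $\Ga\cap\Ga^{-1}$ in Section~\ref{sec:satake} and the whole cell in Section~\ref{sec:cell}. Section~\ref{sec:principal} specialises to the representations $\pi_J$ and to type~$\sA$.

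\section{Background and preliminary results}\label{sec:background}

Here $G$ is any connected reductive complex group, so that all statements apply also to Levi subgroups.

\subsection{The extended affine Hecke algebra}

Fix a maximal torus of $G$ with character lattice $P$. Let $Q$ be the root lattice, $\Phi^+$ a set of positive roots, and $W$ the Weyl group, with simple reflections $S_0$ and longest element $\sw_0$. The group $\Wext=P\rtimes W$ permutes the alcoves cut out by the hyperplanes $\langle x,\alpha^\vee\rangle=k$ with $k\in\ZZ$. We write $t_\ga$ for translation by $\ga$, $\cA_0$ for the fundamental alcove, $S$ for the set of reflections in its walls, and $\ell(w)$ for the number of hyperplanes separating $\cA_0$ from $w\cA_0$.

Let $\sR=\ZZ[\sq,\sq^{-1}]$. For a free abelian group $\Lambda$ put $\sR\Lambda=\sR\otimes\Lambda$, and call $\Lambda((\sq^{-1}))$ its \emph{completion}. Degrees are taken in $\sq$, and $x\equiv y$ means that $\deg(x-y)<0$.

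The Hecke algebra $\Hext$ has $\sR$-basis $(T_w)$, with $T_xT_y=T_{xy}$ when lengths add and $(T_s-\sq)(T_s+\sq^{-1})=0$ for $s\in S$. It has an anti-involution $T_w^*=T_{w^{-1}}$. Writing $[h:T_y]$ for a coefficient, we have
\begin{equation}\label{eq:T}
[T_xT_w:T_y]=[T_yT_{w^{-1}}:T_x]\qquad\text{and}\qquad\deg\,[T_xT_w:T_y]\le\ell(\sw_0),
\end{equation}
the inequality being \cite[Theorem~7.2]{Lus85}. Hence the completion $\widehat H$ of $\Hext$ is an algebra.

Let $X^\ga$ $(\ga\in P)$ be the Bernstein elements, and put $X_w=X^\ga T_{u^{-1}}^{-1}$ if $w=t_\ga u$ with $u\in W$. If $w\cA_0$ lies in the dominant chamber, then
\begin{equation}\label{eq:dominant}
T_w=X_w\qquad\text{and}\qquad \ell(w)=\sum_{\alpha\in\Phi^+}\langle\ga,\alpha^\vee\rangle-\ell(u).
\end{equation}
The centre of $\Hext$ is spanned by the characters $\fz_V$ of the representations $V$ of $G$, written in the $X^\ga$. It is noetherian, and $\Hext$ is a finitely generated module over it.

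\subsection{Kazhdan-Lusztig theory}

We normalise the Kazhdan-Lusztig basis by $C_w\equiv T_w$, so that its structure constants $h_{x,y,z}$ lie in $\NN[\sq,\sq^{-1}]$. We use freely the properties P1--P15 of cells, of the function $\ba$, of the finite set $\cD$ of distinguished involutions, and of the asymptotic algebra $\cJ=\bigoplus_\De\cJ_\De$ with basis $(\st_w)$; see~\cite{Lus03}. The unit of $\cJ_\De$ is $1_\De=\sum_{d\in\cD\cap\De}\st_d$, and $\st_w^*=\st_{w^{-1}}$.

Identify the cell bimodule of a two-sided cell $\De$ with $\sR\cJ_\De$ by $C_w\mapsto\st_w$. The action of $\Hext$ on either side commutes with multiplication by $\cJ_\De$ on the other \cite[2.4]{Lus87}. So there is a homomorphism $\phi_\De:\Hext\to\sR\cJ_\De$ such that $h$ acts on the right by $\phi_\De(h)$ and on the left by $\phi_\De(h^*)^*$. We have $\phi_\De(C_w)=0$ unless $\De\le_{LR}w$, and
\begin{equation}\label{eq:phi}
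\sq^{-\ba(\De)}\phi_\De(C_w)\equiv\st_w\quad(w\in\De),\qquad \sq^{-\ba(\De)}\phi_\De(C_w)\equiv0\quad(w\notin\De).
\end{equation}
There are finitely many cells, so by block triangularity $\phi=\bigoplus\phi_\De$ extends to an isomorphism $\widehat H\cong\cJ((\sq^{-1}))$, and both $\phi$ and $\phi^{-1}$ raise degrees by at most a constant (see \cite[Theorem~2.8]{Lus87}).

Put $C=\sum_{d\in\cD\cap\De}C_d$ and $\Psi=\phi_\De(C)$. Computing the images of $C^2$, $CC_w$ and $ChC$ in the bimodule from both sides gives
\begin{equation}\label{eq:Psi}
\Psi^*=\Psi,\qquad \phi_\De(C_w)=\Psi\st_w\quad(w\in\De),\qquad \phi_\De(h)\Psi=\Psi\phi_\De(h^*)^*.
\end{equation}
By~\cite{LX} the set $\Ga=\{w\in\De\mid sw>w\text{ for all }s\in S_0\}$ is a right cell, called \emph{canonical}. Let $d_0$ be its distinguished involution.

\subsection{Equivariant bundles}

Lusztig~\cite[Theorem~4.8]{Lus89} gave a bijection between two-sided cells $\De$ and conjugacy classes of homomorphisms $\varphi:\mathsf{SL}_2\to G$, such that $\ba(\De)$ is the dimension of the associated Springer fibre. Let $F$ be the centraliser of the image of $\varphi$, with representation ring $R(F)$. Put $\eta(x)=\varphi(\mathrm{diag}(x,x^{-1}))$. The weight spaces $V_k$ of $\eta$ in a representation $V$ of $G$ are representations of $F$. By Malcev's theorem \cite[Theorem~3.4.12]{CM}, two homomorphisms from $\mathsf{SL}_2$ to a reductive group with the same $\eta$ are conjugate.

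A \emph{centrally extended $F$-set} is a finite $F$-set $Y$ with an equivariant family of central extensions $\widetilde F_y$ of the stabilisers $F_y$ by $\CC^*$. In an equivariant bundle on $Y$, the fibre at $y$ is a representation of $\widetilde F_y$ on which $\CC^*$ acts with weight one. For a reductive subgroup $F'\le F$ let $K_{F'}(Y)$ be the Grothendieck group of $F'$-equivariant bundles. On $Y\times Y$ one uses the difference of the two extensions. Convolution then makes $K_F(Y\times Y)$ a ring acting on the right of $K_{F'}(Y)$, and $R(F)$ maps to its centre by way of the diagonal.

\begin{thm}[\cite{Bez,BO}]\label{thm:BO}
There is a centrally extended $F$-set $Y$, having a fixed point $y_0$ with trivial extension, and a ring isomorphism $\cJ_\De\cong K_F(Y\times Y)$ taking the basis $(\st_w)$ to the basis $(\cV_w)$ of irreducible bundles, with the following properties.
\begin{enumerate}
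\item We have $w\in\Ga$ if and only if $\cV_w$ is supported on $\{y_0\}\times Y$. Thus $\st_{d_0}\cJ=K_F(Y)$ and $\st_{d_0}\cJ\st_{d_0}=R(F)$. The bundle $\cV_{w^{-1}}$ is the transposed dual of $\cV_w$.
\item For each representation $V$ of $G$ we have $\phi_\De(\fz_V)=\sum_k(-\sq)^k[V_k]$.
\end{enumerate}
\end{thm}

The isomorphism is \cite[Theorem~4]{BO}. Part~2 expresses the equality of the weight and monodromy filtrations on central sheaves; see \cite[proof of Theorem~2]{Bez} and \cite[Theorems~1 and~2 and their proofs]{BO}. Its sign reflects our normalisation of $C_w$.

Give $K_{F'}(Y)$ the inner product $\langle\cdot,\cdot\rangle$ for which the irreducible bundles are orthonormal. The word \emph{continuous} will always refer to the associated $\ell^2$-norm. An integer vector of finite norm has finite support, so a continuous integer matrix has finitely many nonzero entries in each row and column.

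\begin{lemma}\label{lem:schur}
Elements $r\in R(F')$ and $t\in\cJ_\De$ act continuously on $K_{F'}(Y)$, and their adjoints are the dual $r^*$ and $t^*$.
\end{lemma}

\begin{proof}
The adjoints are given by the tensor-hom adjunction. If $r$ or $t$ is irreducible, then its matrix is nonnegative, and both the operator and its adjoint multiply the total dimension of a bundle by at most a constant. Schur's test, with total dimension as the weight, gives continuity.
\end{proof}

\section{Levi subalgebras and positivity}\label{sec:levi}

From now on $G$ is almost simple. In this section we show that Kazhdan-Lusztig elements expand positively over any Levi subalgebra.

\subsection{Translation along a face}

Let $\kappa$ be the Killing form, which is positive definite on the cocharacters of any torus in $G$. If a cocharacter $\nu$ has weight spaces $\mathfrak g_j$ in the Lie algebra, then $\chi_\nu=\prod_j(\det\mathfrak g_j)^j$ is a character of $Z_G(\nu)$, and $\langle\chi_\nu,\nu'\rangle=\kappa(\nu,\nu')$.

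Fix $J\subseteq S_0$, with Levi subgroup $L$, root system $\Phi_J$, root lattice $Q_J$ and Weyl group $W_J$. Choose a dominant cocharacter $\nu$ with $Z_G(\nu)=L$. Then $\mu=\chi_\nu$ is a dominant weight with stabiliser $W_J$. Objects attached to $L$ carry a superscript $L$. The Bernstein presentation identifies the Hecke algebra of $\Wext^L=P\rtimes W_J$ with the subalgebra $\cL$ of $\Hext$ generated by the $T_s$ $(s\in J)$ and the $X^\ga$. The element $X^\mu$ is central in $\cL$.

Let ${}^JW$ be the set of shortest representatives of $W_J\backslash W$. For $u\in{}^JW$ the alcove $u\cA_0$ lies in the fundamental alcove $\cA_J$ of $\Wext^L$. Every element of $\Wext$ is uniquely $yu$ with $y\in\Wext^L$ and $u\in{}^JW$, and $X_{yu}=X_yX_u$. The $X_u$ form a basis of $\Hext$ as a left $\cL$-module, and we define $\Pi(h)_{u,v}\in\cL$ by
$$
X_uh=\sum_{v\in{}^JW}\Pi(h)_{u,v}X_v.
$$
For $y\in t_\ga W_J$ put $\varepsilon(y)=\sum_{\alpha\in\Phi^+\setminus\Phi_J}\langle\ga,\alpha^\vee\rangle$. This is a homomorphism $\Wext^L\to\ZZ$ that vanishes on $Q_J\rtimes W_J$.

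\begin{lemma}\label{lem:far}
Let $y\in\Wext^L$ and $u\in{}^JW$. For all large $k$,
$$
T_{t_{k\mu}yu}=X^{k\mu}T^L_yX_u\qquad\text{and}\qquad \ell(t_{k\mu}yu)=\ell(t_{k\mu})+\ell^L(y)+\varepsilon(y)-\ell(u).
$$
\end{lemma}

\begin{proof}
If $y\cA_J$ lies in the dominant chamber of $L$, then $t_{k\mu}yu\cA_0$ lies in the dominant chamber of $G$ for large $k$. Both formulae then follow from (\ref{eq:dominant}) for $G$ and for $L$. A general element of $\Wext^L$ is $wy$ with $y$ of this kind and $w\in W_J$. Then $T^L_{wy}=T_wT^L_y$ and $T_{t_{k\mu}wyu}=T_{wt_{k\mu}yu}=T_wT_{t_{k\mu}yu}$, with lengths adding in both products. Since $T_w$ commutes with $X^{k\mu}$, the result follows.
\end{proof}

It follows that $[\Pi(h)_{u,v}:T^L_y]=[T_{t_{k\mu}u}h:T_{t_{k\mu}yv}]$ for large $k$. Now (\ref{eq:T}) and the lemma give
\begin{equation}\label{eq:Pi}
\deg\Pi(T_w)_{u,v}\le\ell(\sw_0)\qquad\text{and}\qquad\Pi(h^*)_{v,u}=(\Pi(h)_{u,v})^*,
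\end{equation}
where the degree and the last anti-involution refer to the basis $(T^L_y)$.

\subsection{Positivity}

\begin{thm}\label{thm:positive}
For all $w\in\Wext$ and $u,v\in{}^JW$ we have $\Pi(C_w)_{u,v}\in\sum_y\NN[\sq,\sq^{-1}]\,C^L_y$.
\end{thm}

\begin{proof}
Consider the affine flag variety of the split group over $\mathbb F_p$ dual to $G$. Identify its torus fixed points with $\Wext$, and let $\bI_x$ be the Iwahori subgroup fixing $x$. Let $\cX$ be the closure of the orbit $\bI_u\cdot uw$. Let $\cI$ be its intersection complex, normalised to be the constant sheaf on the open orbit, so that it is pure of weight $0$. Write $\tr_{\cI}$ for the trace of Frobenius on $\mathbb F_{p^m}$-points, and specialise $\sq=p^{m/2}$. By~\cite{KL80} and the description of $\Hext$ as a convolution algebra,
\begin{equation}\label{eq:count}
[T_{t_{k\mu}u}C_w:T_{t_{k\mu}yv}]=\sq^{\ell(t_{k\mu}u)-\ell(t_{k\mu}yv)-\ell(w)}\sum_{x\in\cX\cap(\bI_{t_{-k\mu}}\cdot yv)}\tr_{\cI}(x).
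\end{equation}
The sum is a polynomial in $\sq^2$ that does not depend on $m$.

The weight $\mu$ is a cocharacter of the dual group. Its fixed locus is a disjoint union, over $v\in{}^JW$, of copies of the affine flag variety of the dual of $L$. The Schubert cells of these copies are the orbits $\bI^L\cdot yv$ of an Iwahori subgroup $\bI^L\subseteq\bI_u$, and they have dimension $\ell^L(y)$.

The orbits of $\bI_{t_{-k\mu}}$ are the attracting cells of a cocharacter of the torus extended by loop rotation, namely the one given by a rational interior point $x_0-k\mu$ of $\cA_0-k\mu$. Embed $\cX$ equivariantly in a projective space, where only finitely many weights occur. For large $k$, the limit of $x\in\cX$ is then found by first taking its limit $\varrho(x)$ in the direction $-\mu$, and then the limit of $\varrho(x)$ for the cocharacter given by $x_0$. So the sum in (\ref{eq:count}) runs over $\varrho^{-1}(\bI^L\cdot yv)$.

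Let $\cI'=\varrho_!\cI$, computed on the disjoint union of the attracting sets. This is the hyperbolic localisation of $\cI$. It is $\bI^L$-equivariant, and it is pure of weight $0$ because hyperbolic localisation preserves purity of equivariant complexes \cite[Theorem~8]{Bra}. The sum equals $\sq^{2\ell^L(y)}\tr_{\cI'}(yv)$, so Lemma~\ref{lem:far} gives
$$
\Pi(C_w)_{u,v}=\sq^{\ell(v)-\ell(u)-\ell(w)}\sum_y\sq^{\ell^L(y)-\varepsilon(y)}\tr_{\cI'}(yv)\,T^L_y.
$$
On the copy indexed by $v$ write $\tr_{\cI'}=\sum_yn_y\tr_{\cI_y}$, where the $\cI_y$ are the intersection complexes of the Schubert varieties, normalised as above. Then $n_y$ is a Laurent polynomial in $\sq^2$. As $\varepsilon$ is constant on connected components, the coefficient of $C^L_y$ in $\Pi(C_w)_{u,v}$ is $n_y$ times a power of $\sq$.

The $i$th perverse cohomology of $\cI'$ is pure of weight $i$, and its simple subquotients are twists of the $\cI_y[\ell^L(y)]$. Hence $n_y$ is a finite sum of terms $(-1)^j\beta^m$ with $|\beta|=p^{j/2}$. The sign is determined by $\beta$, so no terms cancel. The functions $m\mapsto\beta^m$ are linearly independent, so every $\beta$ is an integral power of $p$. Thus every $j$ is even, and $n_y$ has nonnegative coefficients.
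\end{proof}

\section{The killing property and boundedness}\label{sec:bounded}

We now introduce the induced modules, find the cell that each belongs to, and define the leading matrices.

\subsection{The induced modules}

Fix a two-sided cell $\De^L$ of $\Wext^L$, with homomorphism $\varphi:\mathsf{SL}_2\to L$, canonical right cell $\Ga^L$ and distinguished involution $d_0^L\in\Ga^L$. Let $\De$ be the cell of $\Wext$ attached to the same $\varphi$. The symbols $F,Y,\Ga,d_0,\Psi$ refer to $\De$, and we put
$$
a=\ba(\De),\qquad F_L=F\cap L,\qquad A=R(F_L)=\st_{d_0^L}\cJ^L\st_{d_0^L}.
$$
Regard $\sR\,\st_{d_0^L}\cJ^L$ as a right $\cL$-module through $\phi_{\De^L}$. This is the cell module of $\Ga^L$. Define
$$
M=\sR\,\st_{d_0^L}\cJ^L\otimes_{\cL}\Hext,\qquad\text{with $\sR$-basis}\qquad\sB=\{\st_x\otimes X_u\mid x\in\Ga^L,\ u\in{}^JW\}.
$$
The ring $A$ acts on the left of $M$ by integer matrices commuting with $\Hext$. Let $\pi(h)$ be the matrix of $h$, acting on row vectors. Its $(u,v)$-block is right multiplication by $\phi_{\De^L}(\Pi(h)_{u,v})$. By Theorem~\ref{thm:positive} the entries of $\pi(C_w)$ lie in $\NN[\sq,\sq^{-1}]$. By (\ref{eq:phi}) and (\ref{eq:Pi}) their degrees are bounded independently of $w$. Hence the completion $\widehat M$ is a module over $\widehat H\cong\cJ((\sq^{-1}))$, and $\deg(mt)\le\deg m+\deg t+O(1)$ for $m\in\widehat M$ and $t\in\cJ((\sq^{-1}))$.

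Make $\sB$ orthonormal for $\langle\cdot,\cdot\rangle$. Let $\Omega$ be right multiplication by $\sq^{-\ba^L(\De^L)}\Psi^L$ on each block, and put $(m,m')=\langle m\Omega,m'\rangle$. By (\ref{eq:phi}), (\ref{eq:Psi}) and (\ref{eq:Pi}) we have $\Omega\equiv1$, the form is symmetric, and
\begin{equation}\label{eq:form}
(mh,m')=(m,m'h^*),\qquad(rm,m')=(m,r^*m')\qquad(h\in\Hext,\ r\in A).
\end{equation}
By Lemma~\ref{lem:schur} for $L$, each of $r$, $\Omega$ and $\pi(h)$ is a Laurent polynomial in $\sq$ whose coefficients are continuous operators.

Let $u_J$ be the longest element of ${}^JW$, and put $b_0=\st_{d_0^L}\otimes X_{u_J}$.

\begin{lemma}\label{lem:descent}
For $s\in S$ we have $\sq^{-1}\pi(C_s)\equiv\sD_s$, where $\sD_s$ is diagonal with entries $0$ and $1$. The elements of $\sB$ killed by all $\sD_s$ with $s\in S_0$ form a $\ZZ$-basis of $Ab_0\cong A$.
\end{lemma}

\begin{proof}
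By Lemma~\ref{lem:far}, in the basis $(T^L_yX_u)$ of $\Hext$ right multiplication by $\sq^{-1}C_s$ is congruent to the projection onto those basis elements with $t_{k\mu}yus<t_{k\mu}yu$ for large $k$. The same holds in the congruent basis $(C^L_yX_u)$. It therefore holds in the subquotient $M$, where $C^L_xX_u$ represents $\st_x\otimes X_u$.

So $\st_x\otimes X_u$ is killed by all $\sD_s$ with $s\in S_0$ exactly when $t_{k\mu}xu$ is shortest in $t_{k\mu}xW$. By the length formula this means that $u=u_J$ and that $x$ is shortest in $xW_J$. The latter says that $x\in\Ga^L\cap(\Ga^L)^{-1}$.
\end{proof}

\subsection{The killing property}

\begin{thm}\label{thm:killing}
The idempotent $1_\De$ acts as the identity on $\widehat M$. Hence $h\in\Hext$ acts as $\phi_\De(h)$, and $\pi(C_w)=0$ unless $\De\le_{LR}w$.
\end{thm}

\begin{proof}
Let $0\ne m\in\widehat M1_{\De_1}$, where the cell $\De_1$ has data $\varphi_1,\eta_1,F_1$. Let $\bar\eta$ and $\bar\eta_1$ be the dominant conjugates of $\eta$ and $\eta_1$. Let $V$ be irreducible with highest weight $\chi$. Apply Theorem~\ref{thm:BO}(2) to $L$ and to $G$. It shows that $\fz_V$ acts on $\widehat M1_{\De_1}$ as an element $e\in\sR A$ of degree $\langle\chi,\bar\eta\rangle$, and also as an element $e_1\in\sR R(F_1)$ of degree $\langle\chi,\bar\eta_1\rangle$.

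Take $\chi=\chi_{\bar\eta}$. The top weight space of $\bar\eta$ in $V$ is the irreducible $Z_G(\bar\eta)$-module with highest weight $\chi$, which is a line. So the leading coefficient of $e$ is a unit, and $e$ has an inverse of degree $-\kappa(\bar\eta,\bar\eta)$ in $A((\sq^{-1}))$. Therefore
$$
k\,\kappa(\bar\eta,\bar\eta)-O(1)\le\deg(m\fz_V^k)\le k\,\kappa(\bar\eta,\bar\eta_1)+O(1)\qquad(k\to\infty),
$$
and $\kappa(\bar\eta,\bar\eta)\le\kappa(\bar\eta,\bar\eta_1)$. Taking $\chi=\chi_{\bar\eta_1}$ and inverting $e_1$ gives $\kappa(\bar\eta_1,\bar\eta_1)\le\kappa(\bar\eta,\bar\eta_1)$. Adding the two inequalities shows that $\bar\eta=\bar\eta_1$. By Malcev's theorem $\De_1=\De$.
\end{proof}

\subsection{Boundedness and leading matrices}

\begin{thm}\label{thm:bounded}
We have $\deg\pi(C_w)\le a$ for all $w\in\Wext$. The coefficient $\fc(w)$ of $\sq^a$ in $\pi(C_w)$ is a nonnegative integer matrix with transpose $\fc(w^{-1})$, and it vanishes if $w\notin\De$. For $w\in\De$ the matrix of $\st_w$ on $\widehat M$ is congruent to $\fc(w)$. Thus $\st_w\mapsto\fc(w)$ defines a unital representation $\fc$ of $\cJ_\De$ on $\ZZ\sB$.
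\end{thm}

\begin{proof}
For the bound we follow the argument of \cite[Theorem~4.7]{CGLP}. Choose $w$ for which $N=\deg\pi(C_w)$ is maximal, and let $c$ be the coefficient of $\sq^N$ in $\pi(C_w)$. By (\ref{eq:form}) the coefficient of $\sq^N$ in $\pi(C_{w^{-1}})$ is the transpose $c^t$. Since $cc^t\ne0$, the matrix $\sum_zh_{w,w^{-1},z}\pi(C_z)$ has degree $2N$. By Theorem~\ref{thm:killing} only elements with $\ba(z)\le a$ contribute. Hence $2N\le a+N$.

The statement about transposes follows from (\ref{eq:form}) in the same way. If $w\in\De$, then (\ref{eq:phi}) gives $h\in\widehat H$ with $h\equiv C_w$ and $\phi_\De(\sq^{-a}h)=\st_w$. So $\st_w$ acts by $\sq^{-a}\pi(h)\equiv\fc(w)$. In particular $\cJ_\De$ does not raise degrees, and (\ref{eq:phi}) gives $\fc(w)=0$ for $w\notin\De$.
\end{proof}

If $ws<w$ then $C_wC_s=(\sq+\sq^{-1})C_w$, and otherwise $C_wC_s$ is an integer combination of Kazhdan-Lusztig elements. The coefficient of $\sq^{a+1}$ in $\pi(C_wC_s)$ therefore gives
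\begin{equation}\label{eq:descent}
\fc(w)\sD_s=\fc(w)\quad\text{if $ws<w$},\qquad\fc(w)\sD_s=0\quad\text{if $ws>w$}.
\end{equation}
The first part of the next statement should be compared with the type~$\sA$ result in~\cite{Par}.

\begin{cor}\label{cor:duflo}
The matrices $\fc(d)$, for $d\in\cD\cap\De$, are diagonal projections with sum $1$. The image of $\fc(d_0)$ is $Ab_0$.
\end{cor}

\begin{proof}
A symmetric idempotent integer matrix $c$ satisfies $c_{bb}=\sum_{b'}c_{bb'}^2$, so it is diagonal with entries $0$ and $1$. Moreover $d_0$ is the only element of $\cD\cap\De$ with no descent in $S_0$. Now apply (\ref{eq:descent}) and Lemma~\ref{lem:descent}.
\end{proof}

\section{Relative Satake theory}\label{sec:satake}

This section proves the analogue of (\ref{eq:source}) for the canonical cell. Put $m_0=\sq^{-a}b_0C_{d_0}$. Then $m_0\equiv b_0$, and (\ref{eq:Psi}) gives
\begin{equation}\label{eq:m0}
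m_0\st_w=\sq^{-a}b_0C_w\in M\qquad\text{for all $w\in\Ga$}.
\end{equation}

\begin{thm}\label{thm:satake}
Each $t\in\st_{d_0}\cJ\st_{d_0}=R(F)$ acts on $\widehat M\st_{d_0}$ as its restriction $t|_{F_L}\in A$. In particular,
$$
\pi(C_w)=[\cV_w|_{F_L}]\,\pi(C_{d_0})\qquad\text{for all $w\in\Ga\cap\Ga^{-1}$}.
$$
\end{thm}

\begin{proof}
The leading coefficient of an element of $\widehat M\st_{d_0}$ is fixed by $\fc(d_0)$, so it lies in $Ab_0$. By successive approximation $\widehat M\st_{d_0}$ is free over $A((\sq^{-1}))$ with basis $m_0$. The equation $m_0t=\vartheta(t)m_0$ therefore defines a ring homomorphism $\vartheta:R(F)\to A[[\sq^{-1}]]$. We must show that $\vartheta$ is restriction.

Fix a semisimple element $z\in F_L$, and let $\vartheta_z:R(F)\to\CC[[\sq^{-1}]]$ be $\vartheta$ followed by evaluation of characters at $z$. Let $\KK$ be an algebraic closure of $\CC((\sq^{-1}))$, and extend the degree to $\KK$. Since $\KK\otimes R(F)$ is the ring of regular class functions on $F(\KK)$, the map $\vartheta_z$ is evaluation at a semisimple element $z'\in F(\KK)$. In any representation, the characteristic polynomials of $z'$ and its inverse have coefficients in $\CC[[\sq^{-1}]]$. So all eigenvalues of $z'$ have degree $0$.

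Computing $m_0\fz_V$ by Theorem~\ref{thm:BO}(2) for $G$ and for $L$ gives
$$
\tr(z'\eta(-\sq),V)=\tr(z\eta(-\sq),V)
$$
for all representations $V$ of $G$. Hence some $x\in G(\KK)$ conjugates the semisimple element $z'\eta(-\sq)$ to $z\eta(-\sq)$. For both elements, $\KK\otimes V_k$ is the sum of the eigenspaces whose eigenvalues have degree $k$. Thus $x$ centralises $\eta$, and $xz'x^{-1}=z$.

Now $\varphi$ and $x\varphi x^{-1}$ both map to the reductive group $Z_G(z)$, and they have the same $\eta$. By Malcev's theorem we may multiply $x$ on the left by an element of $Z_G(z)(\KK)$ so that it centralises $\varphi$. Then $x\in F(\KK)$, so $\vartheta_z$ is evaluation at $z$. As $z$ was arbitrary, $\vartheta$ is restriction.

Finally, if $m\in M$ and $w\in\Ga\cap\Ga^{-1}$, then $mC_{d_0}\in\widehat M\st_{d_0}$ and $mC_w=(mC_{d_0})\st_w$ by (\ref{eq:Psi}).
\end{proof}

\section{The whole two-sided cell}\label{sec:cell}

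Let $\cK=K_{F_L}(Y)$, an $(A,\cJ_\De)$-bimodule, and let $\mathbf 1\in\cK$ be the trivial line at $y_0$. The restrictions of $F$-equivariant bundles generate the $A$-submodule $\cK_0=A\mathbf 1\cJ_\De$. This can be smaller than $\cK$, and our first task is to show that it is dense.

\subsection{An approximation lemma}

\begin{lemma}\label{lem:dense}
Every irreducible bundle $\beta\in\cK$ is a weak limit, in the Hilbert space completion of $\cK$, of a sequence in $\cK_0$. Moreover $\beta\otimes\mu^k$ is a summand of the restriction of an $F$-equivariant bundle for large $k$.
\end{lemma}

\begin{proof}
The cocharacter $\nu$ is central in $L$, so it is a cocharacter of $F$, and $F_L=Z_F(\nu)$. Choose a maximal torus of $F^\circ$ containing the image of $\nu$, and a system of positive roots for which $\nu$ is dominant. Let $\fn$ and $\fn^-$ be the sums of the positive and of the negative weight spaces of $\nu$ in the Lie algebra of $F$. They lift canonically to any central extension. The number $\langle\mu,\alpha^\vee\rangle=\kappa(\nu,\alpha^\vee)$ is positive for roots $\alpha$ of $\fn$, and zero for roots of $F_L$.

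Let $\beta$ be given by a point $y\in Y$ and an irreducible representation $E$ of the preimage $F'_L$ of $F_L\cap F_y$ in $\widetilde F_y$. Put $F'=\widetilde F_y^\circ F'_L$. Since $Z_{F^\circ}(\nu)$ is connected, $F'$ and $F'_L$ have the same group of components. For large $k$ the highest weights of $E\otimes\mu^k$ are dominant for $\widetilde F_y^\circ$. By the Borel-Weil theorem, algebraic induction from $F'_L\exp(\fn^-)$ then gives a representation $E_k$ of $F'$ whose $\fn$-invariants are $E\otimes\mu^k$.

Inducing further gives an $F$-equivariant bundle $\mathcal E_k=\bigoplus_xxE_k$, where $xE_k$ lies over $xy$ and $x$ runs through $F/F^\circ(F_L\cap F_y)$. Choose the representatives $x$ to preserve the torus and the positive roots. Define
$$
\beta_k=\mu^{-k}\sum_i(-1)^i[\Lambda^i\fn^*]\,[\mathcal E_k]=\mu^{-k}\sum_i(-1)^i[H^i(\fn,\mathcal E_k)]\in\cK_0.
$$
We apply Kostant's theorem~\cite{Kos} to identity components. Each highest weight $\xi$ of $xE_k$ contributes to $H^*(\fn,xE_k)$ one constituent for each shortest representative $w$ of $W(F_L^\circ)\backslash W(F^\circ)$. This constituent has degree $\ell(w)$ and highest weight $w(\xi+\rho)-\rho=k\,wx\mu+O(1)$. In particular the number of constituents is bounded, and so is $\|\beta_k\|$.

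After twisting by $\mu^{-k}$, a fixed lift of $\nu$ acts on this constituent with weight
$$
k\big(\kappa(wx\nu,\nu)-\kappa(\nu,\nu)\big)+O(1).
$$
This tends to $-\infty$ unless $wx\nu=\nu$. Since $x\nu$ is dominant, that equation forces $x\in F_L$ and $w=1$. The constituents with $x\in F_L$ and $w=1$ make up exactly $\beta$. So $\beta_k\to\beta$ coefficient by coefficient, and hence weakly. They also exhibit $\beta\otimes\mu^k$ as a summand of $\mathcal E_k$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item There is an $A$-linear isomorphism $K_{F_L}(Y)\cong\ZZ\sB$ taking the irreducible bundles bijectively to $\sB$, under which $\fc(w)$ is the matrix of convolution with $\cV_w$ for every $w\in\De$. In particular $\fc(w)\ne0$ if and only if $w\in\De$.
\item There are an element $\sg\in1+\sq^{-1}A[\sq^{-1}]$ and an $A$-linear matrix $\Theta\equiv1$, polynomial in $\sq^{-1}$ with continuous integer coefficients, such that
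$$
\Theta\,\pi(h)=\fc(\phi_\De(h))\,\Theta\quad(h\in\Hext),\qquad
\sg\,\pi(C_w)=\sq^a\,\Omega\,\Theta^t\,\fc(w)\,\Theta\quad(w\in\De).
$$
\end{enumerate}
\end{thm}

\begin{proof}
Put $\sg=\sum_E(m_0,Eb_0)E$, where $E$ runs through the irreducible representations of $F_L$. The sum is finite and $\sg\equiv1$. By (\ref{eq:form}), $(rm_0,b_0)=\langle\sg r,1\rangle$ for all $r\in A$.

\smallskip\noindent\emph{Claim 1. The rule $r\mathbf 1\st_w\mapsto rm_0\st_w$, for $r\in A$ and $w\in\Ga$, defines an $\sR A$-linear map $\Theta:\sR\cK_0\to M$ with}
\begin{equation}\label{eq:key}
(x\phi_\De(h))\Theta=(x\Theta)h\qquad\text{and}\qquad(x\Theta,x'\Theta)=\sq^{-a}\langle\sg\,x\Psi,x'\rangle.
\end{equation}

Let $w,w'\in\Ga$ and $r,r'\in A$, and put $e=\st_w\Psi\st_{w'}^*\in\sR R(F)$. By (\ref{eq:m0}), (\ref{eq:form}), (\ref{eq:Psi}) and Theorem~\ref{thm:satake},
$$
\sq^a(rm_0\st_w,r'm_0\st_{w'})=(r'^*rm_0e,b_0)=\langle\sg\,r'^*r\,e|_{F_L},1\rangle=\langle\sg\,r\mathbf 1\st_w\Psi,r'\mathbf 1\st_{w'}\rangle.
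$$
So if a linear combination of the $r\mathbf 1\st_w$ vanishes, the same combination $m$ of the $rm_0\st_w$ has $(m,m)=0$. Since $\Omega\equiv1$, this forces $m=0$. Thus $\Theta$ is well defined and satisfies the second identity. The first holds because $h$ acts on $\widehat M$ as $\phi_\De(h)$.

\smallskip\noindent\emph{Claim 2. The map $\Theta$ extends to an $\sR A$-linear map $\sR\cK\to M$ satisfying $(\ref{eq:key})$, of the form $\sum_{j=0}^N\sq^{-j}\Theta_j$ with continuous maps $\Theta_j:\cK\to\ZZ\sB$.}

\smallskip
The cell module $\sR\,\st_{d_0}\cJ$ is finitely generated over the centre of $\Hext$, and the centre acts through $\sR R(F)$. Hence $\cK_0$ is finitely generated over $A$. By (\ref{eq:m0}) and Theorem~\ref{thm:bounded} we can then write $\Theta=\sum_{j=0}^N\sq^{-j}\Theta_j$ with $\Theta_j:\cK_0\to\ZZ\sB$.

Specialise $\sq$ to a real number so large that $\|\Omega-1\|\le\frac12$. By (\ref{eq:key}) and Lemma~\ref{lem:schur},
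$$
\tfrac12\|x\Theta\|^2\le(x\Theta,x\Theta)\le c_{\sq}\|x\|^2\qquad(x\in\cK_0)
$$
for some constant $c_{\sq}$. Interpolation at $N+1$ such values shows that each $\Theta_j$ is continuous. By Lemma~\ref{lem:dense} it extends uniquely to the Hilbert space completion of $\cK$. For irreducible $\beta$, the vector $\beta\Theta_j$ is the weak limit of the integer vectors $\beta_k\Theta_j$. It is therefore an integer vector of finite norm, and lies in $\ZZ\sB$. Linearity over $A$ and the identities (\ref{eq:key}) persist, because all the operators involved have continuous coefficients.

\smallskip\noindent\emph{Claim 3. The map $\Theta_0$ is an isomorphism as in part~$1$.}

\smallskip
Leading terms in (\ref{eq:key}) show that $\Theta_0$ is an isometry and that $(x\st_w)\Theta_0=x\Theta_0\fc(w)$ for $w\in\De$. So $\Theta_0$ takes distinct irreducible bundles to distinct elements of $\sB$, up to sign. By Lemma~\ref{lem:dense} each irreducible $\beta$ is a summand of some bundle $\mu^{-k}\mathbf 1\st_w$. The image $\mu^{-k}b_0\fc(w)$ of this bundle has nonnegative coefficients, so all the signs are positive.

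For surjectivity let $b\in\sB$. By Corollary~\ref{cor:duflo} we have $b\,\fc(d)=b$ for some $d\in\cD\cap\De$. A left cell and a right cell of $\De$ always meet, so we can choose $w\in\Ga$ in the left cell of $d$. Then $\st_{w^{-1}}\st_w-\st_d$ has nonnegative coefficients, so $b$ occurs in $b\,\fc(w^{-1})\fc(w)$. Since $\st_{w^{-1}}=\st_{w^{-1}}\st_{d_0}$, this vector lies in $Ab_0\fc(w)$, and hence in the image of $\Theta_0$. That image is spanned by a subset of $\sB$, so it contains $b$. Finally, convolution with a nonzero bundle is a nonzero operator on $\cK$. This proves Claim~3.

\smallskip
Identify $\cK$ with $\ZZ\sB$ by $\Theta_0$. Then $\Theta\equiv1$, and (\ref{eq:key}) becomes $\Theta\pi(h)=\fc(\phi_\De(h))\Theta$ and $\sq^a\Theta\Omega\Theta^t=\sg\,\fc(\Psi)$. For $w\in\De$, (\ref{eq:Psi}) now gives
$$
\Theta\,\sg\,\pi(C_w)=\sg\,\fc(\Psi)\fc(w)\Theta=\sq^a\,\Theta\,\Omega\,\Theta^t\fc(w)\Theta.
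$$
We cancel $\Theta$, which is invertible as a power series in $\sq^{-1}$.
\end{proof}

\section{The representations $\pi_J$}\label{sec:principal}

We now take $\De^L$ to be the cell of elements of length zero, so that $\varphi$ is principal in $L$ and $F_L$ is the centre $Z(L)$. In this case the factor $\sg$ can be removed.

\subsection{A factorisation of the Kazhdan-Lusztig matrices}

The elements of $\De^L$ form a group $\{\tau_\ga\mid\ga\in P/Q_J\}$. We write $\zeta^\ga=\st_{\tau_\ga}$, so that $A=\ZZ[P/Q_J]=R(Z(L))$. This identification satisfies Theorem~\ref{thm:BO}(2), because $\phi_{\De^L}$ is the character
$$
T_s\mapsto-\sq^{-1}\quad(s\in J),\qquad X^\ga\mapsto(-\sq)^{-\langle\ga,2\rho_J^\vee\rangle}\zeta^\ga,
$$
where $2\rho_J^\vee$ is the sum of the positive coroots of $L$; see \cite[Section~5]{GLP}. Here $\Omega=1$, and $M$ is free over $\sR A$ with basis $(X_u)_{u\in{}^JW}$. Write $\pi_J(h)$ and $\fc_J(w)$ for the finite matrices in this basis. Transposition in the basis $\sB$ becomes the operation $*$ that transposes a matrix and replaces $\zeta^\ga$ by $\zeta^{-\ga}$.

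\begin{thm}\label{thm:principal}
The group $Z(L)$ acts trivially on $Y$, and the central extensions split over $Z(L)$. There are a bijection $Y\cong{}^JW$ and a choice of splittings such that, for every $w\in\De$, the entry $\fc_J(w)_{u,v}$ is the character of $Z(L)$ on the fibre of $\cV_w$ at $(u,v)$. Moreover there is a matrix $\Theta_J\equiv1$ over $\ZZ[Q/Q_J][\sq^{-1}]$ such that
$$
\pi_J(C_w)=\sq^a\,\Theta_J^*\,\fc_J(w)\,\Theta_J\qquad\text{for all $w\in\De$}.
$$
\end{thm}

\begin{proof}
The characters of $Z(L)$ act freely on $\sB$. By Theorem~\ref{thm:main} they act freely on the irreducible $Z(L)$-equivariant bundles. A character that is trivial on the stabiliser of $y$ fixes the bundles on the orbit of $y$, so $Z(L)$ fixes $y$. The commutator with an element of the extension of $Z(L)$ at $y$ is a character that fixes the bundles at $y$, so this extension is abelian. The irreducible bundles are therefore lines at single points, and their orbits under $P/Q_J$ correspond both to $Y$ and to ${}^JW$. The line corresponding to $X_u$ splits the extension at $u$. With these choices the description of $\fc_J(w)$ is Theorem~\ref{thm:main}(1).

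The algebra $\Hext$ and the module $M$ are graded by $P/Q$. The map $\Theta$ preserves the grading on $\cK_0$ by definition, and hence everywhere by density. So $\sg$ and the entries of $\Theta$ lie in the factorial ring $A_0[\sq^{-1}]$, where $A_0=\ZZ[Q/Q_J]$ is a Laurent polynomial ring. Let $f$ be the greatest common divisor of the entries of $\Theta$. Since $\Theta\equiv1$ we may take $f\equiv1$. Put $\Theta_J=f^{-1}\Theta$, so that
\begin{equation}\label{eq:gcd}
\sg\,\pi_J(C_w)=\sq^aff^*\,\Theta_J^*\fc_J(w)\Theta_J\qquad(w\in\De).
\end{equation}
It remains to prove that $\sg=ff^*$. Choose $z\in Z(L)$ such that evaluation at $z$ embeds $A_0$ in $\CC$, and evaluate everything at $z$. By Gauss's lemma the entries of $\Theta_J$ stay coprime in $\CC[\sq,\sq^{-1}]$, and so do those of $\Theta_J^*$.

For $w\in\Ga$ the only nonzero row of $\fc_J(w)$ is $b_0\fc_J(w)$, which is a unit times a vector over $A_0$. These vectors have full rank, since otherwise some nonzero element of $\cK$ would be orthogonal to $\cK_0$. Hence the products $\fc_J(w)^*\fc_J(w')$, with $w,w'\in\Ga$, span the full complex matrix algebra. It follows that the entries on the right of (\ref{eq:gcd}), as $w$ runs through $\De$, have greatest common divisor $ff^*$. As $\sg\equiv1\equiv ff^*$, it suffices to prove the following.

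\smallskip\noindent\emph{Claim. There is no $q_0\in\CC^*$ at which all the matrices $\pi_J(C_w)$, $w\in\De$, vanish.}

\smallskip
Suppose there is, and let $M'$ be the specialisation of $M$ at $(z,q_0)$. By Theorem~\ref{thm:killing} and P11, every $C_w$ with $\ba(w)\ge a$ kills $M'$.

Assume first that $q_0$ is not a root of unity. By Theorem~\ref{thm:main}(2), $M'$ has the same character, and so the same composition factors, as the pullback by $\phi_\De$ of a nonzero $\cJ_\De$-module. By \cite[Theorem~3.4]{Lus87b}, such a pullback has a composition factor that is not killed by some $C_w$ with $\ba(w)=a$. This is a contradiction.

Assume now that $(-q_0)^m=1$ with $m\ge1$. Let $E$ be a composition factor of $M'$, and let $\De_1$ be a minimal cell containing some $w$ with $EC_w\ne0$. Then $\ba(\De_1)<a$. For suitable $e\in E$ the map $\st_w\mapsto eC_w$ makes $E$ a quotient of the specialised cell module $\CC\otimes\cJ_{\De_1}$. Let $\varphi_1,\eta_1,F_1$ be the data of $\De_1$. By Theorem~\ref{thm:BO}(2), a class function on $G$ that vanishes on $F_1\eta_1(-q_0)$ acts as zero on $E$, and so vanishes at $z\eta(-q_0)$. Composing with the $m$th power map, we see that every class function vanishing on $F_1$ vanishes at $z^m$.

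The ring $R(F_1)$ is finite over $R(G)$ by~\cite{Seg}, so the semisimple classes of $G$ that meet $F_1$ form a closed set. Thus $z^m$ is conjugate into $F_1$, and $\varphi_1$ is conjugate into $Z_G(z^m)^\circ=L$. Since $\varphi$ is principal in $L$, the unipotent class of $\varphi_1$ lies in the closure of that of $\varphi$. Comparing dimensions of Springer fibres gives $\ba(\De_1)\ge a$, again a contradiction.
\end{proof}

By Theorem~\ref{thm:bounded} and $C_w\equiv T_w$, the matrix $\fc_J(w)$ is also the coefficient of $\sq^a$ in $\pi_J(T_w)$. The path formula \cite[Theorem~5.12]{GLP} for $\pi_J(T_w)$ now gives the following.

\begin{cor}\label{cor:paths}
Fix a reduced expression for $w\in\De$. The character of $Z(L)$ on the fibre of $\cV_w$ at $(u,v)$ is the coefficient of $\sq^a$ in
$$
\sum_p(-\sq)^{-b(p)}(\sq-\sq^{-1})^{f(p)}\zeta^{\mathrm{wt}(p)}.
$$
Here $p$ runs through the $J$-folded alcove paths of that type with start $u$ and final direction $v$, and $b(p)$ and $f(p)$ count bounces and folds.
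\end{cor}

If $F=Z(G)F^\circ$, then $F$ acts trivially on $Y$ and every semisimple element of $F$ is conjugate into $Z(L)$. In that case the corollary determines $\cV_w$.

\subsection{Type $\tilde{\sA}_n$}

Let $G=\mathsf{SL}_{n+1}$, let $\la\vdash n+1$, and let $W_J$ be the Young subgroup $W_\la$. Then $\pi_J$ is the representation $\pi_\la$ of~\cite{CGLP}, and $\De=\De_\la$. We recall the notation of that paper. Fill the diagram of $\la$ with $1,\dots,n+1$ along rows, and let $\su_\la\in{}^JW$ be the word obtained by reading down the columns from left to right. The group $P/Q_J$ is generated by the classes $\tilde e_k$ of the standard weights in row $k$. An element $\sum\ga_k\tilde e_k$ is \emph{dominant} if $\ga_k\ge\ga_{k+1}$ whenever $\la_k=\la_{k+1}$. For such $\ga$, the function $\fs_\ga$ is the product, over the row lengths, of the corresponding Schur functions in the variables $z_k=\zeta^{\tilde e_k}$. By \cite[Theorems~5.11 and~7.4]{CGLP} the representation $\fc_J$ is faithful, and $\Ga_\la\cap\Ga_\la^{-1}$ consists of elements $\sm_\ga$, for $\ga$ dominant, with $\fc_J(\sm_\ga)=\fs_\ga E_{\su_\la,\su_\la}$. Here $E_{u,v}$ is a matrix unit.

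For $u\in{}^JW$ and $\la_k=\la_{k+1}$ put
$$
o_k(u)=\max_{0\le i\le n+1}\big(\#\{j\le i\mid u(j)\text{ is in row }k+1\}-\#\{j\le i\mid u(j)\text{ is in row }k\}\big).
$$
Define $\delta_u=\sum a_k\tilde e_k$ by $a_k=a_{k+1}+o_k(u)$ if $\la_k=\la_{k+1}$, and $a_k=0$ otherwise. The number $o_k(u)$ is the local charge of~\cite{CLP}, which also enters the description of $\cJ$ by Kim and Pylyavskyy~\cite{KP}. Let $\theta_u$ be the $u$th row of $\Theta_J$.

\begin{thm}\label{thm:typeA}
The elements of $\De_\la$ can be indexed bijectively as $\sm_{u,\ga,v}$, with $u,v\in{}^JW$ and $\ga$ dominant, so that $\sm_{\su_\la,\ga,\su_\la}=\sm_\ga$ and
$$
\fc_J(\sm_{u,\ga,v})=\zeta^{\delta_v-\delta_u}\fs_\ga\,E_{u,v},\qquad
\pi_\la(C_{\sm_{u,\ga,v}})=\sq^{\ell(\sw_{\la'})}\zeta^{\delta_v-\delta_u}\fs_\ga\,\theta_u^*\theta_v.
$$
Hence the matrix $D$ of \cite[Theorem~7.8]{CGLP} can be taken to be $\mathrm{diag}(\zeta^{-\delta_u})$, and \cite[Conjecture~7.10]{CGLP} holds.
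\end{thm}

\begin{proof}
By Theorem~\ref{thm:principal} it suffices to treat $\fc_J$. Regard $\zeta^\ga X_u\in\sB$ as the affine permutation $b=\tau_\ga u$ of $\ZZ$. The \emph{colour} of $i\in\ZZ$ is the row containing the residue of $b(i)$. Then $bC_{s_i}$ equals $bs_i+\sq b$, $0$ or $bs_i+\sq^{-1}b$, according as the colour of $i$ is less than, equal to or greater than that of $i+1$. Also $bT_\sigma=b\sigma$ for the shift $\sigma$.

Let $N_k:\ZZ\to\ZZ$ be the function with $N_k(0)=\ga_k$ that increases by one at each position of colour $k$ and is otherwise constant. For $\la_k=\la_{k+1}$ put
$$
o_k(b)=\max_i\big(N_{k+1}(i)-N_k(i)\big)=o_k(u)-\ga_k+\ga_{k+1}.
$$
Call $b$ \emph{balanced} if all these numbers vanish. The balanced elements over $u$ are the $\zeta^{\delta_u+\epsilon}X_u$, where $\epsilon$ has equal coordinates on rows of equal length. For such $\epsilon$ we have $\zeta^\epsilon\fs_\ga=\fs_{\ga+\epsilon}$. The element $\su_\la$ is balanced, and $b\mapsto b\sigma$ preserves balance.

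Let $\{s,t\}=\{s_i,s_{i+1}\}$, with $n\ge2$, and let $w\in\De_\la$ satisfy $wt<w$ and $ws>w$. The star operation sends $w$ to the unique $w^\star\in\{ws,wt\}$ with $w^\star s<w^\star$ and $w^\star t>w^\star$. By \cite[2.3]{KL79}, $C_wC_s-C_{w^\star}$ is an integer combination of elements $C_x$ with $xt<x$. Write $\pi(C_s)=\sq\sD_s+\sN_s+\cdots$ and $\pi(C_w)=\sq^a\fc(w)+\sq^{a-1}\fc'+\cdots$. The coefficient of $\sq^a$ in $C_wC_t=(\sq+\sq^{-1})C_w$ gives $\fc'(1-\sD_t)=\fc(w)\sN_t$. The coefficient of $\sq^a$ in $C_wC_s$, together with (\ref{eq:descent}), then gives
$$
\fc(w^\star)=(\fc(w)\sN_s+\fc'\sD_s)\,\sD_s(1-\sD_t)=\fc(w)(\sN_s+\sN_t)\,\sD_s(1-\sD_t).
$$
Let $b\in\sB$ satisfy $b\sD_t=b$ and $b\sD_s=0$. Comparing the colours of $i$ and $i+2$ shows that exactly one element $b^\star\in\{bs,bt\}\cap\sB$ is fixed by $\sD_s$ and killed by $\sD_t$. So $\fc(w^\star)$ is $\fc(w)$ followed by the $A$-linear map $b\mapsto b^\star$.

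This map exchanges two adjacent colours, so it could change $o_k$ only if those colours are $k$ and $k+1$. In that case the colours of $i,i+1,i+2$ change by
$$
(k,k+1,k+1)\leftrightarrow(k+1,k,k+1)\qquad\text{or}\qquad(k,k,k+1)\leftrightarrow(k,k+1,k).
$$
Up to a constant, the values of $N_{k+1}-N_k$ at $i-1,\dots,i+2$ change by $(0,-1,0,1)\leftrightarrow(0,1,0,1)$ or $(0,-1,-2,-1)\leftrightarrow(0,-1,0,-1)$. The maximum is unchanged, so $b\mapsto b^\star$ preserves balance.

Every left cell of $\De_\la$ is obtained from $\Ga_\la^{-1}$ by a sequence of star operations and right multiplications by $\sigma$ (\cite{Shi}; see \cite[\S2.2]{Xi}). These operations preserve right cells. Fix one such sequence for each left cell. It carries $\su_\la$ to a balanced element over some $v$, and it multiplies leading matrices on the right by $\zeta^{\delta_v+\epsilon}E_{\su_\la,v}$, with $\epsilon$ as above. By inversion the same holds on the left for right cells. So on the intersection of a right cell and a left cell, the leading matrices are exactly the $\zeta^{\delta_v-\delta_u}\fs_\ga E_{u,v}$, each occurring once. Here $u$ depends only on the right cell and $v$ only on the left cell. In particular each $\fc_J(d)$ is a single $E_{v,v}$, and Corollary~\ref{cor:duflo} shows that the left cells correspond bijectively to the elements $v\in{}^JW$.
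\end{proof}

For $\la=(2,2)$ the six words of colours $1212$, $1122$, $2112$, $1221$, $2121$, $2211$ have $o_1=0,0,1,1,1,2$. This gives $D=\mathrm{diag}(1,1,z_1^{-1},z_1^{-1},z_1^{-1},z_1^{-2})$, which agrees with the direct computation in \cite[Example~7.11]{CGLP}.

\subsection{Concluding remarks and an example}

Every two-sided cell occurs in Theorem~\ref{thm:main}. For $L=G$ the theorem only restates Theorem~\ref{thm:BO} and (\ref{eq:Psi}), so its content lies in the infinite cells, which are those admitting a proper $L$. We have not determined whether $\sg$ can be removed when $\varphi$ is not principal in $L$. Outside type~$\sA$ we do not give a list of the elements of the cell. Unequal parameters are not covered, since Theorems~\ref{thm:BO} and~\ref{thm:positive} both rest on geometry.

The following example shows why disconnected groups are needed outside type~$\sA$.

\begin{example}
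Let $G=\mathsf{Sp}_4$ and $L=\mathsf{GL}_2$. Then $F=\mathsf O_2$, $Z(L)=\mathsf{SO}_2$, $A=\ZZ[\zeta^{\pm1}]$ and $a=1$. Number the generators so that $s_0$ and $s_1$ commute and are exchanged by the element $\sigma$ of length zero. The alcoves of the strip $\cA_J$ form a sequence $(b_j)_{j\in\ZZ}$, increasing in the dominant direction, with $b_{j+2}\sigma=\zeta b_j$. The successive walls have types $\dots,0,2,1,2,0,\dots$. On the two alcoves $b_j,b_{j-1}$ adjacent to such a wall of type $s$, the element $C_s$ acts by
$$
\begin{pmatrix}\sq&1\\1&\sq^{-1}\end{pmatrix}=\sq\begin{pmatrix}1\\\sq^{-1}\end{pmatrix}\begin{pmatrix}1&\sq^{-1}\end{pmatrix},
$$
and $\Theta_J$ is the map $b_j\mapsto b_j+\sq^{-1}b_{j-1}$.

The distinguished involutions $s_0,s_1,s_2$ have leading matrices of ranks $1,1,2$. These are the sizes of the orbits of $F$ on $Y$. In particular a distinguished involution need not give a single matrix unit. From $C_{s_0s_2s_1}=C_{s_0}C_{s_2}C_{s_1}$ and $C_{s_0s_2s_0}=C_{s_0}C_{s_2}C_{s_0}-C_{s_0}$ one finds
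$$
\pi_J(C_{s_0s_2s_1\sigma})=(\zeta+\zeta^{-1})\,\pi_J(C_{s_0})\qquad\text{and}\qquad\pi_J(C_{s_0s_2s_0})=\pi_J(C_{s_0}).
$$
The two factors are the restrictions to $\mathsf{SO}_2$ of the standard representation and the determinant of $\mathsf O_2$. The second equation shows that $\fc_J$ need not be faithful.
\end{example}

\end{document}
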